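\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{(\mathrm{T})}
\newcommand{\FX}{(\mathrm{F}_X)}
\newcommand{\FLp}{(\mathrm{F}L^p)}

\title[Property (T) in the square model, down to density $\frac38$]
{A short proof of property (T) in the square model,\\ down to density $\frac38$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orlef and Odrzyg\'o\'zd\'z recently proved that random groups in the square model at density
$d>\frac{5}{12}$ have Kazhdan's property $\T$, as well as fixed point properties for $L^p$--spaces
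and uniformly curved Banach spaces. We give a short proof of these theorems which works for all
$d>\frac38$. Property $\T$ is known to fail for $d<\frac38$, so this is the exact threshold.

The proof uses pairs of relators which begin with the same two letters. Such pairs occur
independently, and there are enough of them to form expanders on the set of generators and their
inverses. Fixed points are then found by averaging.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns fixed points of random groups whose relators have length 4. Recall that a
countable group has \emph{property $\FX$}, where $X$ is a Banach space, if each of its actions on $X$
by affine isometries fixes a point. \emph{Property $\FLp$} means $\FX$ for all real $L^p$--spaces $X$.
By the Delorme--Guichardet theorem \cite[Theorem 2.12.4]{BHV}, Kazhdan's property $\T$ is the same as
$\FX$ for all real Hilbert spaces $X$. It implies $\FLp$ for every $p\in[1,2]$, by
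\cite[Theorem 1.3]{BFGM} and \cite[Corollary D]{BGM}.

Fix $d\in(0,1)$ and a set $S$ of $n$ generators. In the \emph{square model} $\mathcal{Q}(n,d)$ of
\cite{Odr16}, one draws $R$ uniformly from the sets of $\lfloor(2n-1)^{4d}\rfloor$ cyclically reduced
words of length 4 over $S\cup S^{-1}$, and forms the group $\Gamma=\langle S|R\rangle$. An event holds
\emph{asymptotically almost surely (a.a.s.)} if its probability tends to 1 as $n\to\infty$.

The group $\Gamma$ is a.a.s.\ infinite and hyperbolic for $d<\frac12$, and a.a.s.\ finite for
$d>\frac12$ \cite{Odr16}. In the analogous model with relators of length 3, property $\T$ holds above
density $\frac13$ \cite{Zuk,KK}, thanks to the spectral criterion coming from \cite{Gar,BS,Zuk}.
That criterion needs triangles, and the square model resisted it for some time.
Odrzyg\'o\'zd\'z \cite{Odr19} showed that $\Gamma$ a.a.s.\ fails to have $\T$ for $d<\frac38$.
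Orlef and Odrzyg\'o\'zd\'z \cite[Theorems 1.1--1.3]{OO} then proved the next three statements for
$d>\frac5{12}$. We prove them by a simpler argument, which also closes the gap between the two densities.

\begin{thm}\label{thm_T}
For every $d>\frac38$, the group $\Gamma$ drawn from $\mathcal{Q}(n,d)$ a.a.s.\ has property $\T$.
\end{thm}

\begin{thm}\label{thm_Lp}
Let $d>\frac38$. There is $f_d>0$ such that, a.a.s., the group $\Gamma$ drawn from $\mathcal{Q}(n,d)$
has property $\FLp$ simultaneously for all $1\leq p\leq f_d(\log n)^{1/2}$.
\end{thm}

\begin{thm}\label{thm_X}
For every $d>\frac38$ and every uniformly curved Banach space $X$, the group $\Gamma$ drawn from
$\mathcal{Q}(n,d)$ a.a.s.\ has property $\FX$.
\end{thm}

Together with \cite{Odr19}, Theorem~\ref{thm_T} shows that the threshold for property $\T$ in the
square model is $\frac38$. We make no claim about $d=\frac38$ itself.

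\subsection{A consequence for conformal dimension}

By a theorem of Bourdon \cite{Bou}, if a non-elementary hyperbolic group has property $\FLp$, then its
boundary has Ahlfors regular conformal dimension at least $p$. So, as in \cite{DM,OO},
Theorem~\ref{thm_Lp} has the following immediate consequence.

\begin{cor}
For $d\in\left(\frac38,\frac12\right)$, the boundary of the group $\Gamma$ drawn from
$\mathcal{Q}(n,d)$ a.a.s.\ has Ahlfors regular conformal dimension at least $f_d(\log n)^{1/2}$.
\end{cor}

An upper bound of order $\log n$, valid at all densities below $\frac12$, is given in
\cite[Section 6]{OO}.

\subsection{The main idea and the plan of the article}

The proof in \cite{OO} glues three relators around a vertex and reads the result as a triangular
relator over the words of length 2. The link of this triangular presentation has about $(2n)^2$
vertices and its edges are dependent. Most of the work goes into its spectrum and its degrees, which
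are handled by the trace method and the Kim--Vu inequality. The fixed point theorem of \cite{dLdlS}
is then applied.

We keep the original generators and glue just two relators, along a path of length 2. This gives a
relation
\[
a_1b_1=a_2b_2=a_3b_3,
\]
which maps the graph $K_{2,3}$ of Figure~\ref{fig_theta} into the Cayley graph. The number of such
pairs of relators has order $n^{8d-2}$. For $d<\frac12$ they involve a vanishing fraction of $R$, and
we discard all the other relators. But for $d>\frac38$ they still outnumber the generators by a power
of $n$, and pairs with different common paths are essentially independent. Hence the letters in any
two of the six positions form an expander, for the same reason as the edges of an
Erd\H{o}s--R\'enyi graph do.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,pt/.style={circle,fill,inner sep=1.5pt}]
\node[pt] (l) at (-2.8,0) {};
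\node[pt] (r) at (2.8,0) {};
\node[pt] (t) at (0,1.2) {};
\node[pt] (m) at (0,0) {};
\node[pt] (b) at (0,-1.2) {};
\draw[->] (l) -- node[above] {$a_1$} (t);
\draw[->] (t) -- node[above] {$b_1$} (r);
\draw[->] (l) -- node[above,pos=0.65] {$a_3$} (m);
\draw[->] (m) -- node[above,pos=0.35] {$b_3$} (r);
\draw[->] (l) -- node[below] {$a_2$} (b);
\draw[->] (b) -- node[below] {$b_2$} (r);
\end{tikzpicture}
\caption{The relators $a_3b_3b_1^{-1}a_1^{-1}$ and $a_3b_3b_2^{-1}a_2^{-1}$, glued along $a_3b_3$.}
\label{fig_theta}
\end{figure}

Here, informally, is why this should give property $\T$. Take a harmonic equivariant map from the
Cayley graph to a Hilbert space, with edges of length 1 on average. Expansion makes adjacent edges of
our copies of $K_{2,3}$ nearly orthogonal on average. The leftmost and rightmost vertices are then at
distance about $\sqrt2$. However, each of them is at distance about $1/\sqrt3$ from the barycentre of
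the three middle vertices, and $2/\sqrt3<\sqrt2$.

This obstruction is the classical fact that the path metric of $K_{2,3}$ is not of negative type (see
\cite{DL}). Playing such an inequality against expansion at the vertices is Garland's method
\cite{Gar,BS,Zuk}; a form of it involving larger labelled graphs is applied to another random model in
\cite{Exo}. Apart from \cite{OO}, the closest work is Oppenheim's proof \cite{Opp26} of property $\T$
above density $\frac14$ in the Gromov model. He tests harmonic cocycles on single quadrilaterals, for
which right angles are the borderline case, and gains a strict inequality from the first letters of
long reduced words. Here the gain comes from the third path. Finding a fixed point by repeatedly
decreasing the displacement is also a known device \cite{Opp14,dLdlS}, and our way of passing from
Hilbert to Banach spaces, through uniform convexity and interpolation, follows de Laat and de la Salle
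\cite{dLdlS}.

Section~\ref{sec_prelim} collects standard facts. In Section~\ref{sec_crit} we state a deterministic
criterion and prove it directly, without harmonic maps or any earlier spectral criterion. In
Section~\ref{sec_random} we verify it for random groups by one application of Bernstein's inequality
for matrices. No result of \cite{OO} is used.

\section{Preliminaries and notation}\label{sec_prelim}

We write $A=S\cup S^{-1}$ for the set of formal letters and $N=|A|=2n$. Finite sets carry the uniform
probability measure. For a finite set $\Omega$ and a Banach space $X$, the space $L^p(\Omega;X)$
consists of the maps $v:\Omega\to X$, with the norm $\|v\|=(\E\|v\|_X^p)^{1/p}$. Conditional
expectations do not increase this norm. A real $A\times A$ matrix $K$ acts on $L^p(A;X)$ by
$(Kf)(a)=\sum_bK(a,b)f(b)$, and $\|K\|$ denotes its Euclidean operator norm. The matrix with all
entries equal to $1/N$ is denoted by $\Pi$.

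\subsection{Banach spaces}

Our criterion uses the geometry of $X$ through one inequality, with parameters $p\geq2$ and
$\delta\in(0,1)$. We say that \emph{$X$ satisfies \eqref{eq_convex}} if
\begin{equation}\label{eq_convex}
\min\big(\|w\|,\|v-w\|\big)\leq(1-\delta)\|v\|
\end{equation}
for every finite set $\Omega$, every $v\in L^p(\Omega;X)$ and every conditional expectation $w$ of $v$.
Hilbert spaces satisfy \eqref{eq_convex} with $p=2$ and $\delta=\frac14$, because there
$\|w\|^2+\|v-w\|^2=\|v\|^2$. The rest of this subsection is not needed for Theorem~\ref{thm_T}.

\begin{lem}\label{lem_convex}
An $L^p$--space with $p\geq2$ satisfies \eqref{eq_convex} with the same $p$ and $\delta=4^{-p}$.
A uniformly convex space satisfies \eqref{eq_convex} with $p=2$ and some $\delta>0$.
\end{lem}

\begin{proof}
We may assume that $\|v\|=1$. Since $w$ is a conditional expectation of both $v$ and $\frac{v+w}2$, we
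have $\|w\|\leq1$ and $\|w\|\leq\|\frac{v+w}2\|$.

If $X$ is an $L^p$--space, then so is $L^p(\Omega;X)$, and Clarkson's inequality gives
\[
\|w\|^p+2^{-p}\|v-w\|^p\leq\left\|\tfrac{v+w}2\right\|^p+\left\|\tfrac{v-w}2\right\|^p
\leq\tfrac12\big(\|v\|^p+\|w\|^p\big)\leq1.
\]
So the minimum in \eqref{eq_convex} is at most $(1+2^{-p})^{-1/p}\leq1-2^{-p}/(2p)\leq1-4^{-p}$.

If $X$ is uniformly convex, then so is $\ell^2(X)$ \cite{Day}, which contains every $L^2(\Omega;X)$
isometrically. Thus there is $\delta\in(0,\frac12]$, depending only on $X$, such that either
$\|v-w\|\leq\frac12$ or $\|w\|\leq\|\frac{v+w}2\|\leq1-\delta$.
\end{proof}

Consider the operators $T$ between scalar $L^2$--spaces which have norm at most $\lambda$ and are
contractions for the $L^1$ and $L^\infty$ norms. Let $\Delta_X(\lambda)$ be the supremum, over these
$T$, of the norm of $T\otimes\mathrm{id}_X$ between the corresponding $X$-valued $L^2$--spaces.
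Following Pisier \cite{Pis}, we call $X$ \emph{uniformly curved} if
$\lim_{\lambda\to0}\Delta_X(\lambda)=0$. Uniformly curved spaces are superreflexive (\cite{Pis}; see
also \cite[Section 2.4]{dLdlS}). Every superreflexive space has an equivalent uniformly convex norm
which is preserved by all bijective linear isometries of the original norm
\cite[Proposition 2.3]{BFGM}. When renorming, we regard complex spaces as real ones.

\subsection{Bernstein's inequality}

\begin{thm}[{\cite[Theorem 1.6]{Tro}}]\label{thm_bernstein}
Let $B=\sum_uY_u$ be a finite sum of independent real random $N\times N$ matrices with $\|Y_u\|\leq L$.
Assume that $\sum_u\E Y_uY_u^\top$ and $\sum_u\E Y_u^\top Y_u$ have norm at most $\sigma^2$. Then, for
all $\tau>0$,
\[
\Prob\big(\|B-\E B\|\geq\tau\big)\leq2N\exp\left(-\frac{\tau^2}{2\sigma^2+\frac43L\tau}\right).
\]
\end{thm}

In \cite{Tro} the summands are centred. The form above follows, since replacing $Y_u$ by $Y_u-\E Y_u$
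at most doubles $L$ and decreases both second moments in the semidefinite order $\preceq$.

\section{Spectral criterion for theta relations}\label{sec_crit}

In this section $\Gamma$ is any group generated by a finite set $S$.

\begin{defin}
A \emph{theta relation} of $\Gamma$ is a tuple $(a_1,b_1,a_2,b_2,a_3,b_3)\in A^6$ such that
$a_1b_1=a_2b_2=a_3b_3$ in $\Gamma$.
\end{defin}

Given a non-empty set $\Theta\subseteq A^6$, we view the six \emph{coordinates}
$a_1,b_1,a_2,b_2,a_3,b_3$ as $A$-valued random variables on $\Theta$.

\begin{defin}\label{def_mixing}
Let $\lambda\in(0,1)$. A non-empty set $\Theta\subseteq A^6$ is \emph{$\lambda$-mixing} if
\begin{enumerate}[label=(\roman*)]
\item\label{mix1} $|N\,\Prob(s=a)-1|\leq\lambda$ for every coordinate $s$ and every $a\in A$;
\item\label{mix2} $\|K_{st}-\Pi\|\leq\lambda$ for any two different coordinates $s,t$, where
$K_{st}(a,b)=\Prob(t=b\mid s=a)$.
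\end{enumerate}
\end{defin}

\begin{thm}\label{thm_crit}
Let $\Gamma$ have a $\lambda$-mixing set of theta relations.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{crit_T} If $\lambda<\frac1{64}$, then $\Gamma$ has property $\T$.
\item\label{crit_Lp} If $p\geq2$ and $\lambda\leq2^{-3p^2}$, then $\Gamma$ has property $\FLp$.
\item\label{crit_X} If $X$ is uniformly curved and $\lambda$ is below a positive constant depending
only on $X$, then $\Gamma$ has property $\FX$.
\end{enumerate}
\end{thm}

All three parts come from the following proposition.

\begin{prop}\label{prop_fixed}
Let $X$ be a Banach space satisfying \eqref{eq_convex} with parameters $p,\delta$, and let
$0<\eta<\delta/16$. Suppose that $\Gamma$ has an $\eta$-mixing set $\Theta$ of theta relations such
that, for any two different coordinates $s,t$, the matrix $K_{st}-\Pi$ has norm at most $\eta$ on
$L^p(A;X)$. Then $\Gamma$ has property $\FX$.
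\end{prop}

\begin{proof}
Let $\Gamma$ act on $X$ by affine isometries. For $x\in X$ put
\[
Mx=\frac1N\sum_{a\in A}ax,\qquad D(x)=\Big(\frac1N\sum_{a\in A}\|ax-x\|_X^p\Big)^{1/p}.
\]
We use the hypotheses on $\Theta$ in two ways. First, for a coordinate $s$ and $f\in L^p(A;X)$, the
random variable $f(s)\in L^p(\Theta;X)$ satisfies
\begin{equation}\label{eq_marginal}
(1-\eta)\|f\|\leq\|f(s)\|\leq(1+\eta)\|f\|.
\end{equation}
Second, for different coordinates $s,t$ and any $x\in X$,
\begin{equation}\label{eq_mixing}
\big\|\E[tx\mid s]-Mx\big\|\leq2\eta D(x),
\end{equation}
because $\E[tx\mid s]-Mx=\big((K_{st}-\Pi)f\big)(s)$ for $f(a)=ax-x$.

Now fix $x\in X$, write $D=D(x)$, and consider the points
\[
y=Mx,\qquad z=\tfrac12(y+My).
\]
We have $\|y-x\|_X\leq D$, hence $D(y)\leq3D$ and $\|z-x\|_X\leq D+\frac12D(y)\leq3D$. We will show
that one of $y,z$ is displaced less than $x$, by a definite factor. Define $v,w\in L^p(\Theta;X)$ by
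\[
v=a_3b_3x-a_3x,\qquad w=\E[v\mid a_2].
\]
By \eqref{eq_marginal}, $\|v\|=\|b_3x-x\|\leq(1+\eta)D$. For $i=1,2$ the theta relation gives
$v=a_ib_ix-a_3x$, and the action is affine, so
\[
\E[v\mid a_i]=a_i\,\E[b_ix\mid a_i]-\E[a_3x\mid a_i].
\]
By \eqref{eq_mixing}, both conditional expectations on the right are within $2\eta D$ of $y$. Therefore
\begin{equation}\label{eq_key}
\big\|\E[v\mid a_i]-(a_iy-y)\big\|\leq4\eta D\qquad(i=1,2).
\end{equation}

\emph{The point $y$.} From \eqref{eq_marginal} and the case $i=2$ of \eqref{eq_key} we get
\begin{equation}\label{eq_y}
(1-\eta)D(y)\leq\|a_2y-y\|\leq\|w\|+4\eta D.
\end{equation}

\emph{The point $z$.} Condition the case $i=2$ of \eqref{eq_key} on $a_1$, and apply \eqref{eq_mixing}
to $\E[a_2y\mid a_1]$. This gives
\[
\big\|\E[w\mid a_1]-(My-y)\big\|\leq4\eta D+2\eta D(y)\leq10\eta D.
\]
Together with the case $i=1$ of \eqref{eq_key}, it shows that $\E[v-w\mid a_1]$ is within $14\eta D$ of
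$a_1y-My$. Next, for $a\in A$ we have $az-z=\frac12(ay-My)+\frac12(aMy-y)$ and
$\|aMy-y\|_X=\|a^{-1}y-My\|_X$. As $A=A^{-1}$, it follows that $D(z)$ is at most the norm of the
function $a\mapsto ay-My$. Hence
\begin{equation}\label{eq_z}
(1-\eta)D(z)\leq\|a_1y-My\|\leq\|v-w\|+14\eta D.
\end{equation}

Inequalities \eqref{eq_y}, \eqref{eq_z} and \eqref{eq_convex} yield
\[
\min\big(D(y),D(z)\big)\leq qD(x),\qquad\text{where }q=\frac{1-\delta+15\eta}{1-\eta}<1.
\]
Starting from any $x_0\in X$, we can thus choose points $x_k$ with $D(x_{k+1})\leq qD(x_k)$ and
$\|x_{k+1}-x_k\|_X\leq3D(x_k)$. They form a Cauchy sequence. Its limit has displacement zero, so it is
fixed by $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_crit}]
Let $T$ be any of the matrices $K_{st}-\Pi$. In each case we find $\eta\geq\lambda$ to which
Proposition~\ref{prop_fixed} applies.

\ref{crit_T} If $X$ is a Hilbert space, then the norm of $T$ on $L^2(A;X)$ is at most $\|T\|$. Take
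$p=2$, $\delta=\frac14$ and $\eta=\lambda$.

\ref{crit_Lp} Since $K_{st}$ and $\Pi$ are stochastic, $T$ has norm at most 2 on $L^\infty(A)$. By the
Riesz--Thorin theorem, its norm on $L^p(A)$ is at most $\eta=2\lambda^{2/p}$. Integrating, we get the
same bound on $L^p(A;X)$ for every $L^p$--space $X$. By Lemma~\ref{lem_convex} we may take
$\delta=4^{-p}$, and $\eta\leq2^{1-6p}<\delta/16$.

\ref{crit_X} Let $\lambda\leq\frac12$. By Definition~\ref{def_mixing}\ref{mix1}, the column sums of
$K_{st}$ are at most $\frac{1+\lambda}{1-\lambda}\leq3$. So $T/4$ is a contraction on $L^1(A)$ and on
$L^\infty(A)$, and $T$ has norm at most $4\Delta_X(\lambda)$ on $L^2(A;X)$. Pass to the equivalent
uniformly convex norm recalled in Section~\ref{sec_prelim}. Affine isometric actions remain isometric,
the bound on $T$ becomes $C\Delta_X(\lambda)$, and \eqref{eq_convex} holds with $p=2$ and some $\delta$
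by Lemma~\ref{lem_convex}. Both $C$ and $\delta$ depend only on $X$, so
$\eta=\max(\lambda,C\Delta_X(\lambda))$ is less than $\delta/16$ for all small $\lambda$.
\end{proof}

\section{Fixed point properties in the square model}\label{sec_random}

It remains to find theta relations in a random group.

\begin{prop}\label{prop_random}
Let $d>\frac38$ and $0<\alpha<\min(1,8d-3)$. The group $\Gamma$ drawn from $\mathcal{Q}(n,d)$ a.a.s.\
has an $n^{-\alpha/4}$-mixing set of theta relations.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm_T}, \ref{thm_Lp} and \ref{thm_X}, assuming
Proposition~\ref{prop_random}]
Apply Theorem~\ref{thm_crit} with $\lambda=n^{-\alpha/4}$. Since $\lambda\to0$, parts \ref{crit_T} and
\ref{crit_X} give Theorems~\ref{thm_T} and \ref{thm_X}. Put $f_d=(\alpha/12)^{1/2}$. For
$2\leq p\leq f_d(\log n)^{1/2}$ we have $\lambda\leq e^{-3p^2}\leq2^{-3p^2}$, so part \ref{crit_Lp}
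gives $\FLp$ for all these $p$ at once. The range $1\leq p\leq2$ follows from property $\T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_random}]
In this proof $\Prob$ and $\E$ refer to the random choice of relators.

\emph{Independent relators.} Give the cyclically reduced words of length 4 independent labels, uniform
in $[0,1]$. We may take $R$ to consist of the $\lfloor(N-1)^{4d}\rfloor$ words with the smallest labels.
Let $R'$ consist of the words with label at most $\rho=N^{(\alpha-5)/2}$, so that each word lies in
$R'$ independently with probability $\rho$. Since $\E|R'|\leq N^{(3+\alpha)/2}=o(|R|)$, Markov's
inequality shows that a.a.s.\ $|R'|\leq|R|$, and then $R'\subseteq R$.

\emph{The set $\Theta$.} Call a tuple $(a_1,b_1,a_2,b_2,a_3,b_3)\in A^6$ \emph{admissible} if its
letters come from six different generators. Let $\Theta$ be the set of admissible tuples for which the
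words of $R'$ beginning with $a_3b_3$ are precisely
\[
a_3b_3b_1^{-1}a_1^{-1}\quad\text{and}\quad a_3b_3b_2^{-1}a_2^{-1}.
\]
When $R'\subseteq R$, the elements of $\Theta$ are theta relations of $\Gamma$. For $u\in A^2$, let
$\Theta_u$ be the set of elements of $\Theta$ with $(a_3,b_3)=u$. Then $|\Theta_u|\leq2$, and the sets
$\Theta_u$ are independent, as they depend on disjoint sets of words.

There are $(1+o(1))N^6$ admissible tuples. Each belongs to $\Theta$ with the same probability
$\rho^2(1-\rho)^{\ell-2}$, where $\ell\leq N^2$ counts the cyclically reduced words of length 4 beginning
with two given letters from different generators. As $\rho N^2\to0$, we obtain
\[
\mu:=\frac{\E|\Theta|}{N}=(1+o(1))N^5\rho^2=(1+o(1))N^\alpha.
\]

\emph{Counting matrices.} For coordinates $s,t$, possibly equal, let $B_{st}(a,b)$ be the number of
elements of $\Theta$ with $s=a$ and $t=b$. In a uniformly random admissible tuple, one coordinate is
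uniform in $A$, and two different coordinates are uniform among the pairs $(a,b)$ with
$b\neq a^{\pm1}$. Writing $P$ for the permutation matrix of $a\mapsto a^{-1}$, we get
\[
\E B_{ss}=\mu I,\qquad
\E B_{st}=\mu\,\frac{N\Pi-I-P}{N-2}=\mu\big(\Pi+O(N^{-1})\big)\quad(s\neq t).
\]
Here and below, error terms are measured in the operator norm.

With $(e_a)_{a\in A}$ the standard basis of $\mathbb{R}^A$, the matrix $B_{st}$ is the sum of the
independent matrices $Y_u=\sum_{\theta\in\Theta_u}e_{s(\theta)}e_{t(\theta)}^\top$. Each $Y_u$ has at
most two terms. Hence $\|Y_u\|\leq2$ and, by the Cauchy--Schwarz inequality,
$Y_uY_u^\top\preceq2\sum_{\theta\in\Theta_u}e_{s(\theta)}e_{s(\theta)}^\top$. Thus
$\sum_u\E Y_uY_u^\top\preceq2\E B_{ss}=2\mu I$, and likewise $\sum_u\E Y_u^\top Y_u\preceq2\mu I$.
For large $n$, Theorem~\ref{thm_bernstein} gives
\[
\Prob\big(\|B_{st}-\E B_{st}\|\geq\mu^{2/3}\big)\leq2N\exp\big(-\mu^{1/3}/7\big)\longrightarrow0.
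\]
There are only 36 pairs $(s,t)$, so a.a.s.\ we have, for all $s$ and all $t\neq s$,
\[
\mu^{-1}B_{ss}=I+O(n^{-\alpha/3}),\qquad\mu^{-1}B_{st}=\Pi+O(n^{-\alpha/3}).
\]
The matrix $B_{ss}$ is diagonal, so the first estimate says that $s$ takes each value on
$\mu(1+O(n^{-\alpha/3}))$ elements of $\Theta$. In particular $\Theta\neq\emptyset$, and condition
\ref{mix1} of Definition~\ref{def_mixing} holds with error $O(n^{-\alpha/3})$. The two estimates
together give $K_{st}=B_{ss}^{-1}B_{st}=\Pi+O(n^{-\alpha/3})$, which is condition \ref{mix2}. For large
$n$, both errors are less than $n^{-\alpha/4}$.
\end{proof}

\begin{thebibliography}{BFGM07}

\bibitem[BFGM07]{BFGM} U.~Bader, A.~Furman, T.~Gelander and N.~Monod,
\emph{Property (T) and rigidity for actions on Banach spaces}, Acta Math. \textbf{198} (2007), 57--105.

\bibitem[BGM12]{BGM} U.~Bader, T.~Gelander and N.~Monod,
\emph{A fixed point theorem for $L^1$ spaces}, Invent. Math. \textbf{189} (2012), 143--148.

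\bibitem[B\'S97]{BS} W.~Ballmann and J.~\'Swi\k{a}tkowski,
\emph{On $L^2$-cohomology and property (T) for automorphism groups of polyhedral cell complexes},
Geom. Funct. Anal. \textbf{7} (1997), 615--645.

\bibitem[BHV08]{BHV} B.~Bekka, P.~de la Harpe and A.~Valette,
\emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[Bou16]{Bou} M.~Bourdon,
\emph{Cohomologie et actions isom\'etriques propres sur les espaces $L_p$}, in: Geometry, topology, and
dynamics in negative curvature, Cambridge University Press, 2016.

\bibitem[Day41]{Day} M.~M.~Day,
\emph{Some more uniformly convex spaces}, Bull. Amer. Math. Soc. \textbf{47} (1941), 504--507.

\bibitem[DL97]{DL} M.~Deza and M.~Laurent, \emph{Geometry of cuts and metrics}, Springer, 1997.

\bibitem[DM19]{DM} C.~Dru\c{t}u and J.~M.~Mackay,
\emph{Random groups, random graphs and eigenvalues of $p$-Laplacians},
Adv. Math. \textbf{341} (2019), 188--254.

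\bibitem[Exo26]{Exo} \emph{Exotic torsion-free hyperbolic groups from a new model of random groups II:
non-sofic and non-residually finite hyperbolic groups with expanding Cayley graphs, property (T),
property (FA) and Menger curve boundaries}, preprint (2026), arXiv:2612.27504.

\bibitem[Gar73]{Gar} H.~Garland,
\emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups},
Ann. of Math. \textbf{97} (1973), 375--423.

\bibitem[KK13]{KK} M.~Kotowski and M.~Kotowski,
\emph{Random groups and property (T): \.Zuk's theorem revisited},
J. Lond. Math. Soc. \textbf{88} (2013), 396--416.

\bibitem[LS21]{dLdlS} T.~de Laat and M.~de la Salle,
\emph{Banach space actions and $L^2$-spectral gap}, Anal. PDE \textbf{14} (2021), 45--76.

\bibitem[Odr16]{Odr16} T.~Odrzyg\'o\'zd\'z,
\emph{The square model for random groups}, Colloq. Math. \textbf{142} (2016), 227--254.

\bibitem[Odr19]{Odr19} T.~Odrzyg\'o\'zd\'z,
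\emph{Bent walls for random groups in the square and hexagonal model}, arXiv:1906.05417.

\bibitem[Opp14]{Opp14} I.~Oppenheim,
\emph{Fixed point theorem for reflexive Banach spaces and uniformly convex non positively curved metric
spaces}, Math. Z. \textbf{278} (2014), 649--661.

\bibitem[Opp26]{Opp26} I.~Oppenheim,
\emph{The property (T) threshold for random groups and Banach fixed point properties},
preprint (2026), arXiv:2609.21255.

\bibitem[OO26]{OO} D.~Orlef and T.~Odrzyg\'o\'zd\'z,
\emph{Random groups in the square model have property (T) at densities over $\frac5{12}$},
preprint (2026), arXiv:2609.24037.

\bibitem[Pis10]{Pis} G.~Pisier,
\emph{Complex interpolation between Hilbert, Banach and operator spaces},
Mem. Amer. Math. Soc. \textbf{208} (2010), no.~978.

\bibitem[Tro12]{Tro} J.~A.~Tropp,
\emph{User-friendly tail bounds for sums of random matrices},
Found. Comput. Math. \textbf{12} (2012), 389--434.

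\bibitem[\.Zuk03]{Zuk} A.~\.Zuk,
\emph{Property (T) and Kazhdan constants for discrete groups},
Geom. Funct. Anal. \textbf{13} (2003), 643--670.

\end{thebibliography}

\end{document}
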